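\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,paralist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}

\newcommand{\Ass}{\mathsf{Asso}}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hs}{\mathscr H}
\newcommand{\ba}{{\pmb a}}
\newcommand{\pd}{\pi_\downarrow}
\newcommand{\br}[1]{{\langle #1\rangle}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Singleton Chains and Generalized Associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a finite Coxeter group and $c$ a Coxeter element. C.~Hohlweg,
C.~Lange and H.~Thomas proved that deleting suitable inequalities from a
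$W$-permutahedron yields a simple polytope with the Cambrian fan $\F_c$ as
normal fan, and that the vertices shared by the two polytopes correspond to the
$c$-singletons. We give a short uniform proof. The part of $\F_c$ between two
$c$-singletons can be shortened at either end by removing pyramids with a common
apex. Each of the two removals reduces convexity to a smaller case at all walls
outside one hyperplane, and the two hyperplanes are different.

The same pyramids account for the integrality of the vertices when $W$ is a Weyl
group.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider a finite Coxeter system $(W,S)$ and a point $\ba$ interior to its
fundamental chamber. The orbit of $\ba$ is the vertex set of the
\emph{permutahedron} $\Perm^\ba(W)$, a polytope whose normal cones form the
\emph{Coxeter fan}. For each Coxeter element $c$, N.~Reading defined a
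coarsening of this fan, the \emph{$c$-Cambrian fan} $\F_c$, and conjectured that
it is polytopal~\cite{Rcamb}.

C.~Hohlweg, C.~Lange and H.~Thomas proved the conjecture in a precise
form~\cite{HLT}. If one keeps only those inequalities of $\Perm^\ba(W)$ that
belong to rays of $\F_c$, one obtains a simple polytope $\Ass^\ba_c(W)$ with
normal fan $\F_c$. The vertices of $\Perm^\ba(W)$ that survive are those indexed
by \emph{$c$-singletons}, that is, by the chambers that are cones of $\F_c$.
The purpose of this article is to give a simpler proof of their theorem
(Theorem~\ref{thm:main} and Corollary~\ref{cor:adm}) for all $W$, $c$ and~$\ba$.

\smallskip
We first recall the earlier approaches. Generalized associahedra were
constructed for Weyl groups by F.~Chapoton, S.~Fomin and
A.~Zelevinsky~\cite{CFZ}. The idea of deleting facets of the permutahedron comes
from S.~Shnider and S.~Sternberg~\cite{SS} and J.-L.~Loday~\cite{Loday} in
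type~$A$, and was developed in types $A$ and $B$ by C.~Hohlweg and
C.~Lange~\cite{HL}. The general proof in~\cite{HLT} rests on the work of
N.~Reading and D.~Speyer~\cite{RS}. It follows the linear dependence between the
rays of two adjacent cones through an induction on length and rank. The delicate
case is that of a wall in the hyperplane of an initial letter of $c$.

For Weyl groups, later proofs use the combinatorics of cluster algebras
(S.~Stella~\cite{Stella}; C.~Hohlweg, V.~Pilaud and S.~Stella~\cite{HPS}) or
representation theory~\cite{BM,PPPP}. For arbitrary $W$, V.~Pilaud and
C.~Stump~\cite{PS} obtained $\Ass^\ba_c(W)$ from the brick polytope of a subword
complex. The convexity argument for brick polytopes has been reworked by D.~Jahn
and C.~Stump~\cite{JS} and by Z.~Li~\cite{Li}. On that route one must still
identify the normal fan with $\F_c$, and the facets with facets of the
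permutahedron.

\smallskip
Our argument runs as follows. The support function of the permutahedron,
interpolated linearly on the cones of $\F_c$, has to be shown strictly convex.
We fix a maximal chain of $c$-singletons and prove this on the region between
any two members of the chain, by induction on their distance. Such a region
arises from a shorter one by attaching, along a hyperplane, pyramids with a
common apex. The induction hypothesis then takes care of every wall outside
this hyperplane. But the region can be shortened at its lower end or at its
upper end, and \emph{no wall lies in both hyperplanes}. So the delicate case
never has to be treated.

The only facts about $\F_c$ that we assume are its construction, its defining
recursion and its antipodal symmetry. They are due to N.~Reading and are stated
as (R1)--(R4) below. We use no clusters, no exchange relations and no subword
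complexes, and no result of~\cite{HLT} or~\cite{RS} is assumed. We do borrow
ideas from these two papers: the singletons, the pyramids at an initial letter,
and the use of the recursion for walls away from its hyperplane. What we believe
to be new is the induction from both ends.

\smallskip
In~\S\ref{se:sing} we construct chains of singletons, and in~\S\ref{se:fan} we
describe the pyramids attached along such a chain. The theorem is stated and
proved in~\S\ref{se:real}. Two by-products, not needed for the proof, are
collected in~\S\ref{se:rem}.

\section{Cambrian congruences and singleton chains}\label{se:sing}

We write $e$ for the identity of $W$ and $w_0$ for its longest element, and put
$n=|S|$ and $N=\ell(w_0)$. The symbols $\le$ and $\lessdot$ denote the right
weak order and its cover relation. The map $w\mapsto ww_0$ reverses this order.
For $s\in S$, the map $w\mapsto sw$ is an order isomorphism from
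$\{w\mid w\ge s\}$ onto $\{w\mid w\not\ge s\}$. Let $W_\br{s}$ be the subgroup
generated by $S\setminus\{s\}$, and let $w_\br{s}\in W_\br{s}$ be the element
whose (left) inversions are the inversions of $w$ that lie in $W_\br{s}$.

\subsection{Sortable elements}
Fix a reduced word for the Coxeter element $c$. The \emph{$c$-sorting word} of
$w$ is the reduced word for $w$ that occupies the lexicographically first
positions in $ccc\cdots$. The element $w$ is \emph{$c$-sortable} if the sets of
letters taken from the successive copies of $c$ decrease weakly under inclusion.
It is immediate that $e$ and the simple reflections are $c$-sortable, and that
so is every prefix of the sorting word of a $c$-sortable element. A letter $s$
is \emph{initial} in $c$ if some reduced word for $c$ begins with $s$.

We use the following results of N.~Reading~\cite[Theorem~1.1,
Propositions~1.3 and~3.2, and~(3.1)]{Rsort}.
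\begin{enumerate}
\item[(R1)] Each $w$ has a greatest $c$-sortable element $\pd^c(w)$ weakly below
it. The fibres of $\pd^c$, called \emph{$c$-classes}, are the classes of a
lattice congruence. In particular they are intervals, and their bottom elements
are the $c$-sortable elements.
\item[(R2)] The map $w\mapsto ww_0$ sends $c$-classes to $c^{-1}$-classes.
\item[(R3)] If $s$ is initial in $c$, then
\[
\pd^c(w)=\begin{cases}
s\,\pd^{scs}(sw)&\text{if } w\ge s,\\
\pd^{sc}(w_\br{s})&\text{if } w\not\ge s,
\end{cases}
\]
where $sc$ is regarded as a Coxeter element of $W_\br{s}$.
\end{enumerate}
If $u$ is $c$-sortable, then $w\ge u$ is equivalent to $\pd^c(w)\ge u$. Hence
\begin{equation}\label{eq:union}
\{w\mid w\ge u\}\ \text{ is a union of $c$-classes whenever $u$ is $c$-sortable.}
\end{equation}

\subsection{Singleton chains}
A \emph{$c$-singleton} is an element that is alone in its $c$-class. A
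\emph{$c$-chain} is a sequence $e=u_0\lessdot u_1\lessdot\dots\lessdot u_k$ of
$c$-singletons. The first lemma provides a $c$-chain ending at $w_0$. Its proof
follows an argument in~\cite[\S1.3]{HLT}.

\begin{lem}\label{lem:chain}
The elements $e$ and $w_0$ are $c$-singletons. If $u$ is a $c$-singleton, then
\begin{compactenum}[(i)]
\item every element covering $u$ is the bottom of its class, and every element
covered by $u$ is the top of its class;
\item the prefixes of the $c$-sorting word of $u$ form a $c$-chain.
\end{compactenum}
\end{lem}

\begin{proof}
Any $w\ne e$ lies above a simple reflection, so $\pd^c(w)\neq e$. Thus $e$ is a
singleton. If $u\lessdot u'$, then $u\le\pd^c(u')\le u'$ and $\pd^c(u')\ne u$,
so $\pd^c(u')=u'$. The claim about $w_0$ and the second half of~(i) follow
by~(R2). The prefixes in~(ii) are sortable, so each is the bottom of its class.
By~(i) and downward induction, each is also the top.
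\end{proof}

\begin{lem}\label{lem:rotate}
Let $u_0,\dots,u_k$ be a $c$-chain with $k\ge1$. Then $s=u_1$ is initial in $c$,
and $w\mapsto sw$ maps each $c$-class in $\{w\mid w\ge s\}$ onto an $scs$-class.
In particular, $su_1,\dots,su_k$ is an $scs$-chain.
\end{lem}

\begin{proof}
If $s$ is not initial, it is preceded in $c$ by a letter $r$ with $rs\ne sr$.
The sorting word of $sr$ then takes $s$ from the first copy of $c$ and $r$ from
the second. So $sr$ is not sortable, contrary to Lemma~\ref{lem:chain}(i).

By~\eqref{eq:union}, the set $\{w\mid w\ge s\}$ is a union of $c$-classes and
its image $\{w\mid w\not\ge s\}$ is a union of $scs$-classes. The classes
correspond by~(R3).
\end{proof}

\section{Cambrian fans and pyramids}\label{se:fan}

Let $W$ act as a reflection group on a Euclidean space $V$ of dimension $n$;
see~\cite{Hum}. Denote by $H_r$ the hyperplane of a reflection $r$, by
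$(\alpha_s)_{s\in S}$ the simple roots, and by $(v_s)_{s\in S}$ the dual basis.
The fundamental chamber $D$ is the closed cone spanned by the $v_s$. The closed
side of $H_r$ containing $D$ is said to be \emph{below} $H_r$, and the other
closed side \emph{above}. The inversions of $w$ are the reflections $r$ such
that $wD$ is above $H_r$, and the weak order is inclusion of inversion sets.

Let $C_c(w)$ be the union of the chambers $yD$ with $y$ in the $c$-class of $w$.
Our last citation is~\cite[Theorem~1.1]{Rfan}, applied to the congruence
in~(R1).
\begin{enumerate}
\item[(R4)] The sets $C_c(w)$ are the maximal cones of a complete fan $\F_c$ of
convex cones.
\end{enumerate}
Since $ww_0D=-wD$, property~(R2) says that $\F_{c^{-1}}=-\F_c$.

\subsection{Pyramids}
A cone $C$ is a \emph{pyramid over the hyperplane $H$ with apex} $p\notin H$ if
$C=\R_{\ge0}\,p+(C\cap H)$. For $k=1$, the next lemma is essentially
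\cite[Lemma~6.3]{RS}; compare also \cite[Lemma~3.12]{HLT}.

\begin{lem}\label{lem:pyramid}
Let $u_0,\dots,u_k$ be a $c$-chain with $k\geq 1$, and write $u_k=u_{k-1}t$. If
$w\ge u_{k-1}$ and $w\not\ge u_k$, then $C_c(w)$ is a pyramid over
$u_{k-1}(H_t)$ with apex $u_{k-1}(v_t)$.
\end{lem}

\begin{proof}
We use induction on $k$. The letter $s=u_1$ is initial by
Lemma~\ref{lem:rotate}.

Let $k=1$, so that $t=s$. By \eqref{eq:union} and (R3), the class of $w$ consists
of the $y\not\ge s$ with $\pd^{sc}(y_\br{s})=\pd^{sc}(w_\br{s})$. This equation
involves only the position of $yD$ relative to the hyperplanes $H_r$ with
$r\in W_\br{s}$, all of which contain $v_s$. Therefore
$C_c(w)=\{v\in E\mid\scal{v}{\alpha_s}\ge0\}$ for a set $E$ with $E+\R v_s=E$.
Since $\scal{v_s}{\alpha_s}=1$, this is a pyramid over $H_s$ with apex $v_s$.

If $k>1$, apply the induction hypothesis to $sw$ and the $scs$-chain
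$su_1,\dots,su_k$. The claim follows because $C_c(w)=s\,C_{scs}(sw)$ by
Lemma~\ref{lem:rotate}.
\end{proof}

\subsection{The region between two singletons}
From now on we fix a $c$-chain $e=u_0,\dots,u_N=w_0$. Put $D_k=u_kD$, and let
$H_k$ be the hyperplane separating $D_{k-1}$ from $D_k$. The list
$H_1,\dots,H_N$ contains each reflecting hyperplane exactly once. For
$0\le i\le j\le N$, define
\[
K_{i,j}:=\bigcup_{u_i\le w\le u_j}wD .
\]
This is the set of points above $H_1,\dots,H_i$ and below $H_{j+1},\dots,H_N$,
so it is convex. It is a union of maximal cones of $\F_c$, by~\eqref{eq:union}
and its dual under~(R2). Note that $K_{i,i}=D_i$,
$K_{i,i+1}=D_i\cup D_{i+1}$ and $K_{0,N}=V$.

\begin{prop}\label{prop:ends}
Let $i<j$, and let $(K',H)$ be either of the pairs
\[
(K_{i+1,j},H_{i+1})\qquad\text{and}\qquad(K_{i,j-1},H_j).
\]
Then $K'$ is the part of $K_{i,j}$ on one closed side of $H$. The maximal cones
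$C\subseteq K_{i,j}$ not contained in $K'$ are pyramids over $H$ with a common
apex, which spans a ray of $D_i$ or of $D_j$. For each such $C$ there is a
maximal cone $C^\flat\subseteq K'$ with $C^\flat\cap H=C\cap H$.
\end{prop}

\begin{proof}
The first claim follows from the description of $K_{i,j}$ by half spaces. For
the first pair, $C=C_c(w)$ with $w\ge u_i$ and $w\not\ge u_{i+1}$, so
Lemma~\ref{lem:pyramid} gives the second claim. Replacing $c$ by $c^{-1}$ and
the chain by $u_Nw_0,\dots,u_0w_0$ replaces all cones by their negatives and
exchanges the two pairs. So the second claim holds for the second pair as well.

Finally, the facet $C\cap H$ of $C$ lies in $K'$. Choose a maximal cone
$C^\flat\subseteq K'$ containing a relative interior point of this facet. As
$\F_c$ is a fan, $C\cap H$ is a facet of $C^\flat$, and so it equals
$C^\flat\cap H$.
\end{proof}

\begin{cor}\label{cor:rays}
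The fan $\F_c$ is simplicial, and its rays are the rays of $D_0,\dots,D_N$.
\end{cor}

\begin{proof}
Start from $K_{N,N}=D_N$. In passing from $K_{i+1,N}$ to $K_{i,N}$, each new
maximal cone is spanned by a facet of an old one and a ray of $D_i$ outside the
span of that facet. Conversely, each $D_i$ is a cone of $\F_c$.
\end{proof}

\section{Realizing Cambrian fans}\label{se:real}

\subsection{A convexity criterion}
Let $\G$ be a complete simplicial fan in $V$, and let $f\colon V\to\R$ be linear
on each of its cones. For a maximal cone $C$, define $x_C\in V$ by
$f=\scal{x_C}{\cdot}$ on $C$. Let $K$ be a convex union of maximal cones. We
call $f$ \emph{strictly convex on $K$} if
\[
\scal{x_C}{v}<f(v)\quad\text{for all maximal cones $C\subseteq K$ and all
$v\in K\setminus C$.}
\]
Two maximal cones are \emph{adjacent} if they share a facet, called their
\emph{wall}. The next lemma is standard; for $K=V$ see \cite[Lemma~2.1]{CFZ}
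or \cite[Theorem~3.1]{HLT}.

\begin{lem}\label{lem:local}
\begin{compactenum}[(i)]
\item Suppose that for each ordered pair of adjacent cones $C,C'\subseteq K$
there is some $v\in C'$ with $\scal{x_C}{v}<f(v)$. Then $f$ is strictly convex
on $K$.
\item If $f$ is strictly convex on $V$, then
$P=\{x\mid\scal{x}{v}\le f(v)\text{ for all }v\in V\}$ is a polytope with
vertices $x_C$ and normal fan $\G$.
\end{compactenum}
\end{lem}

\begin{proof}
(i) For adjacent $C,C'\subseteq K$, the form $\scal{x_{C'}-x_C}{\cdot}$ vanishes
on their wall. By hypothesis it is positive on the open side where $C'$ lies.
Now let $C\subseteq K$ and $v\in K\setminus C$. Choose $y$ in the interior of
$C$, outside the span of each wall and outside the span of $F\cup\{v\}$ for each
cone $F$ of codimension at least~$2$. The segment $[y,v)\subseteq K$ then runs
through maximal cones $C=C_0,\dots,C_m\subseteq K$ with $m\ge1$ and $v\in C_m$,
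crossing a wall transversally at each step. The point $v$ lies strictly beyond
each wall crossed, so $\scal{x_{C_0}}{v}<\dots<\scal{x_{C_m}}{v}=f(v)$.

(ii) Each $x_C$ lies in $P$, and $f=\max_C\scal{x_C}{\cdot}$. Hence $P$ is the
convex hull of the $x_C$ and has support function $f$. Its normal cone at $x_C$
is $\{v\mid\scal{x_C}{v}=f(v)\}=C$.
\end{proof}

\subsection{The theorem of Hohlweg, Lange and Thomas}
Let $\ba$ be interior to $D$, and let $h(v)=\max_{w\in W}\scal{w(\ba)}{v}$ be
the support function of $\Perm^\ba(W)$. That the normal fan of $\Perm^\ba(W)$ is
the Coxeter fan means that
\begin{equation}\label{eq:perm}
\scal{w(\ba)}{v}\le h(v),\quad\text{with equality if and only if } v\in wD.
\end{equation}
The ray $\rho$ spanned by $w(v_s)$ gives the facet-defining half space
\[
\Hs^\ba_\rho=\{x\in V\mid\scal{x}{w(v_s)}\le h(w(v_s))=\scal{\ba}{v_s}\}.
\]
It is called \emph{$c$-admissible} if its boundary contains $u(\ba)$ for some
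$c$-singleton $u$.

\begin{thm}[{\cite[Theorem~3.4]{HLT}}]\label{thm:main}
Let $W$ be a finite Coxeter group, $c$ a Coxeter element, and $\ba$ an interior
point of $D$.
\begin{compactenum}[(i)]
\item The intersection $\Ass^\ba_c(W)$ of the half spaces $\Hs^\ba_\rho$, over
all rays $\rho$ of $\F_c$, is a simple $n$-dimensional polytope with normal fan
$\F_c$.
\item The common vertices of $\Ass^\ba_c(W)$ and $\Perm^\ba(W)$ are exactly the
points $u(\ba)$ with $u$ a $c$-singleton.
\end{compactenum}
\end{thm}

By~\eqref{eq:perm}, the half space $\Hs^\ba_\rho$ is $c$-admissible exactly when
$\rho$ is a ray of a singleton chamber. By Corollary~\ref{cor:rays}, these are
exactly the rays of $\F_c$. This gives the other formulation
in~\cite{HLT}.

\begin{cor}\label{cor:adm}
The $c$-admissible half spaces of $\Perm^\ba(W)$ intersect in $\Ass^\ba_c(W)$.
\end{cor}

\subsection{Proof of Theorem~\ref{thm:main}}\label{su:proof}
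The induction from both ends is carried out in the following proposition.

\begin{prop}\label{prop:key}
Let $f$ be linear on each cone of $\F_c$ and strictly convex on
$D_{k-1}\cup D_k$ for $1\le k\le N$. Then $f$ is strictly convex on $V$.
\end{prop}

\begin{proof}
We show that $f$ is strictly convex on $K_{i,j}$, by induction on $j-i\ge1$. The
case $j-i=1$ is the hypothesis. Let $j-i\ge2$, and let $C,C'\subseteq K_{i,j}$
be adjacent. By Lemma~\ref{lem:local}(i), it is enough to find $v\in C'$ with
$\scal{x_C}{v}<f(v)$.

Since $H_{i+1}\ne H_j$, the wall $C\cap C'$ does not lie in both of these
hyperplanes. Choose the pair $(K',H)$ in Proposition~\ref{prop:ends} so that it
does not lie in $H$. Then $C$ and $C'$ are on the same side of $H$. If they are
in $K'$, the induction hypothesis applies to any $v\in C'\setminus C$.

Otherwise they are distinct pyramids over $H$ with the same apex, so there is a
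point $v\in C'\cap H$ outside $C$. This point lies in $K'\setminus C^\flat$. The
forms $\scal{x_C}{\cdot}$ and $\scal{x_{C^\flat}}{\cdot}$ agree on $C\cap H$,
and hence on $H$. The induction hypothesis for $K'$ now gives
\[
\scal{x_C}{v}=\scal{x_{C^\flat}}{v}<f(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $\F_c$ is simplicial, there is a unique function $f$ that is linear on its
cones and agrees with $h$ on its rays. Then
\[
\Ass^\ba_c(W)=\{x\mid\scal{x}{v}\le f(v)\text{ for all }v\in V\}.
\]
If $u$ is a $c$-singleton, then $f=h$ on $uD$ and $x_{uD}=u(\ba)$. So $f$ is
strictly convex on each $D_{k-1}\cup D_k$ by~\eqref{eq:perm}. By
Proposition~\ref{prop:key} and Lemma~\ref{lem:local}(ii), $\Ass^\ba_c(W)$ is a
polytope with vertices $x_C$ and normal fan $\F_c$. It has dimension $n$ because
it contains $\Perm^\ba(W)$, and it is simple because $\F_c$ is simplicial. This
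proves~(i).

We have just seen that each singleton gives a common vertex. Conversely, suppose
that $x_C=w(\ba)$. For $v$ on a ray of $C$ we get
$\scal{w(\ba)}{v}=f(v)=h(v)$, so $v\in wD$ by~\eqref{eq:perm}. Thus
$C\subseteq wD$. As $C$ is a union of chambers, $C=wD$, and $w$ is a
$c$-singleton.
\end{proof}

\begin{expl}
Let $W=S_3$ and $c=st$, with the chain $e,s,st,sts$. The fan $\F_c$ consists of
$D_0,\dots,D_3$ and the cone $C'$ spanned by $v_s$ and $-v_t$. The wall between
$D_0$ and $C'$ lies in $H_3=H_t$, so the proof shortens $K_{0,3}$ at its lower
end. Both cones are pyramids over $H_1=H_s$ with apex $v_s$, and
$D_0^\flat=D_1$. The required inequality
$\scal{\ba}{-v_t}=\scal{s(\ba)}{-v_t}<f(-v_t)$ comes from the half plane
$K_{1,3}$. The wall between $C'$ and $D_3$ lies in $H_1$, and for it the proof
uses the upper end instead.
\end{expl}

\subsection{Integer coordinates}
Assume that the root system is crystallographic, with root lattice $L$. The dual
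lattice $L^*$ is spanned by the $v_s$, and $W$ preserves both lattices.

\begin{cor}[{\cite[Theorem~3.15]{HLT}}]
If $\ba\in L$, then all vertices of $\Ass^\ba_c(W)$ lie in $L$.
\end{cor}

\begin{proof}
We show that $x_C\in L$ for $C\subseteq K_{i,N}$, by downward induction on $i$.
For $i=N$ we have $x_C=w_0(\ba)$. Let $i<N$ and $C\not\subseteq K_{i+1,N}$, and
write $u_{i+1}=u_it$. By Lemma~\ref{lem:pyramid}, the cone $C$ has apex
$p=u_i(v_t)\in L^*$. The vector $x_C-x_{C^\flat}$ is orthogonal to $H_{i+1}$, so
it equals $\mu\,u_i(\alpha_t)$ for some $\mu\in\R$. Pairing with $p$ shows that
$\mu=\scal{\ba}{v_t}-\scal{x_{C^\flat}}{p}$, which is an integer.
\end{proof}

\section{Further remarks}\label{se:rem}

\subsection{Listing the singletons}
The construction is made explicit in~\cite{HLT} by a description of the
singletons in terms of words. This description also follows from
\S\ref{se:sing}.

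\begin{prop}[{\cite[Theorem~1.2]{HLT}}]
The $c$-singletons are the elements represented by prefixes of the words
obtained from the $c$-sorting word of $w_0$ by commutations.
\end{prop}

\begin{proof}
A commutation replaces a piece $u\lessdot us\lessdot ust$ of a $c$-chain by
$u\lessdot ut\lessdot ust$. By Lemma~\ref{lem:chain}(i), the element $ut$ is
both the bottom and the top of its class. With Lemma~\ref{lem:chain}(ii), this
shows that all the prefixes in question are singletons.

Conversely, by Lemma~\ref{lem:chain}(ii) and (R2), each singleton lies on a
$c$-chain ending at $w_0$. It remains to see that the word of a $c$-chain
$u_0,\dots,u_k$ is the sorting word of $u_k$ up to commutations. Changing the
reduced word for $c$ alters sorting words only by
commutations~\cite[\S2]{Rsort}. So by Lemma~\ref{lem:rotate} we may assume that
this word begins with $s=u_1$. The $c$-sorting word of $u_k$ is then $s$
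followed by the $scs$-sorting word of $su_k$, and induction on $k$ finishes the
proof.
\end{proof}

\subsection{Other right-hand sides}
The proof in \S\ref{su:proof} uses the permutahedron only
through~\eqref{eq:perm}. Theorem~\ref{thm:main} therefore holds for every
polytope whose normal fan is the Coxeter fan, whether or not it is
$W$-invariant. In type $A$ this was shown by D.~Albertin, V.~Pilaud and
J.~Ritter~\cite{APR}.

More generally, Proposition~\ref{prop:key} says that the polytopes with normal
fan $\F_c$ are described by just $N$ linear inequalities on their right-hand
sides, one for each step of the chain. For Weyl groups such a description was
obtained by representation theory in~\cite{BM,PPPP}, and non-crystallographic
types have been treated by folding in~\cite{FTY}.

\end{document}
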